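\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\half}{\tfrac12}

\title[Denominators of the Spectral Action]{Exact Denominators of the Spectral Action for Robertson-Walker Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The terms $a_{2n}$ in the expansion of the spectral action for Robertson-Walker metrics are known to be given by polynomials with rational coefficients in the scale factor and its derivatives. We determine the least common denominator of these coefficients for every $n$. For $n\geq2$ its prime factors are exactly the primes up to $2n+1$, and we give the exponent of each in closed form. The upper bound at odd primes comes from pseudodifferential calculus in positive characteristic, and its sharpness from two explicit families of scale factors. The formula agrees with the published terms up to $a_{12}$.
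\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The spectral action of Chamseddine and Connes \cite{CCSAP} attaches an action functional to a geometry through the spectrum of its Dirac operator $D$. Its expansion at high energy is governed by the heat coefficients of $D^2$. A basic example in which these can be studied to all orders is the Euclidean Robertson-Walker metric
\[
dt^2+a(t)^2d\sigma^2,
\]
where $d\sigma^2$ is the round metric on the unit sphere $\mathbb S^3$ and $a(t)>0$ is an arbitrary smooth scale factor. Integrating the pointwise trace of the kernel of $e^{-sD^2}$ over the slice at time $t$ gives an expansion $\sum_{n\geq0}a_{2n}(t)s^{n-2}$ as $s\to0^+$.

Chamseddine and Connes \cite{CCRW} computed the terms up to $a_{10}$ and conjectured that only rational coefficients occur. This was proved by Fathizadeh, Ghorbanpour and Khalkhali \cite{FGK}, who also computed $a_{12}$. Their theorem says that
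\[
a_{2n}=\frac{Q_{2n}\big(a,a',\dots,a^{(2n)}\big)}{a^{2n-3}},\qquad Q_{2n}\in\mathbb Q[x_0,\dots,x_{2n}].
\]
Rationality was later established for Bianchi IX metrics \cite{FFM}, and the terms $a_{2n}$ were interpreted as periods of mixed Tate motives \cite{FM}. Fathizadeh, Kafkoulis and Marcolli \cite{FKM} expressed every $a_{2n}$ through Bell polynomials and Brownian bridge integrals. These results do not identify the denominators, which depend on cancellations among many summands. In the related setting of Schr\"odinger operators on flat space, Avramidi and Schimming \cite[Proposition 2.3]{AS}, refining an expression of Fulling, gave a common denominator for the heat coefficients and raised the problem of finding the least one.

The purpose of this paper is to solve the corresponding problem for Robertson-Walker metrics. Let $v_p$ be the $p$-adic valuation, and for an odd prime $p$ and $n\geq1$ put
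\[
\lambda_p(n)=\Big\lfloor\log_p\big(2n+p^{v_p(n)}\big)\Big\rfloor .
\]
We prove that for every $n\geq2$ the least common denominator of the coefficients of $Q_{2n}$ is
\begin{equation}\label{Delta}
\Delta_n=2^{n+1}\prod_{p\text{ odd}}p^{\,v_p((n-2)!)+\max\{\lambda_p(n-1),\,\lambda_p(n)\}} .
\end{equation}
For the round $4$-sphere the heat coefficients are combinations of Bernoulli numbers \cite{CCRW}. One may therefore regard \eqref{Delta} as an analogue, for a general scale factor, of the von Staudt-Clausen theorem.

In \S\ref{sec:GD} we start from the separation of variables in \cite{CCRW,FKM} and express $a_{2n}$ through Gelfand-Dickey polynomials. In \S\ref{sec:rec} we derive a recursion in the dimension of the spatial slices. It settles the prime $2$, and reduces the question at odd primes to a sequence $Z_n$ attached to one-dimensional slices. The denominators of $Z_n$ are bounded from above in \S\ref{sec:upper}, by taking $p$-th powers of pseudodifferential symbols modulo $p$. In \S\ref{sec:lower} we show that this bound is attained for every $n$ and every odd $p$. The main theorem is deduced in \S\ref{sec:main} and compared with the known terms. Concluding remarks are in \S\ref{sec:concl}.

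\section{The Terms $a_{2n}$ and Gelfand-Dickey Polynomials}\label{sec:GD}

We write $(x)_m=x(x+1)\cdots(x+m-1)$, and $[T^N]f$ for the coefficient of $T^N$ in $f$. Two classical facts on binomial coefficients are used throughout. By Kummer's theorem, $v_p\binom{M+e}{e}$ is the number of carries when $M$ and $e$ are added in base $p$. By Lucas' theorem, if $0\leq r<p^i$, then $\binom xr$ modulo $p$ depends only on the class of $x\in\mathbb Z_p$ modulo $p^i$.

\subsection{Differential polynomials.}

Put $W=1/a$ and
\[
\mathcal A=\mathbb Z[a^{\pm1},a',a'',\dots]=\mathbb Z[W^{\pm1},W',W'',\dots].
\]
For $g\in\mathcal A\otimes\mathbb Q$, let $v_p(g)$ be the least valuation of a coefficient of $g$. It is the same in the two systems of variables. The monomial $W^{e_0}(W')^{e_1}(W'')^{e_2}\cdots$ has \emph{degree} $\sum_{i\geq0}e_i$, \emph{weight} $\sum_i ie_i$ and \emph{length} $\sum_{i\geq1}e_i$. In particular $a$ has degree $-1$. Clearly $v_p(g')\geq v_p(g)$, and there is a partial converse.

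\begin{lemma}\label{lem:int}
If $g$ is homogeneous of degree $e$ and weight $w$, then $v_p(eg)\geq v_p(g')$ and $v_p(wg)\geq v_p(g')$.
\end{lemma}

\begin{proof}
Let $\partial_i=\partial/\partial W^{(i)}$. We have $\partial_ig=\partial_{i+1}(g')-(\partial_{i+1}g)'$, so $v_p(\partial_ig)\geq v_p(g')$ for all $i\geq0$ by descending induction. Now use $eg=\sum W^{(i)}\partial_ig$ and $wg=\sum iW^{(i)}\partial_ig$.
\end{proof}

\subsection{Heat coefficients in dimension one.}

Formal symbols $f=\sum_{i\leq i_0}f_i\xi^i$, where $\xi$ stands for $d/dt$, are composed by the rule
\[
f\circ g=\sum_{r\geq0}\frac{1}{r!}\partial_\xi^rf\cdot g^{(r)} .
\]
This makes sense in any characteristic, because $\frac1{r!}\partial_\xi^r\xi^i=\binom ir\xi^{i-r}$. We write $f^{\circ N}$ for powers under composition, $f^N$ for commutative powers, and $\res f=f_{-1}$.

The symbol $L=\xi^2-V$ has a unique square root $P=\xi+\cdots$ under composition. Solving for it term by term requires only divisions by $2$. Hence the Gelfand-Dickey polynomials $G_N=\res P^{\circ(2N-1)}$ lie in $\mathbb Z[\half][V,V',\dots]$. We use the following classical facts \cite{GD,Dickey}; see also \cite[\S IV]{AS} and \cite[\S4]{Iliev}:
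\begin{gather}
e^{-s(-\partial_t^2+V)}(t,t)\sim\frac1{\sqrt{4\pi s}}\sum_{N\geq0}\frac{G_N}{(\half)_N}s^N,\label{heat1}\\
G_0=1,\qquad G_{N+1}'=\tfrac14G_N'''-VG_N'-\half V'G_N.\label{lenard}
\end{gather}

From now on $V=W^2+W'$. In each term of $P^{\circ N}$, the exponent of $\xi$, the degree and the weight then add up to $N$. Let $\widetilde G_N$ be obtained from $G_N(V,V',\dots)$ by substituting $W'$ for the undifferentiated $V$, and $(W^2+W')^{(r)}$ for $V^{(r)}$ when $r\geq1$. Define $K_{n,m},C_{n,m}\in\mathcal A[\half]$ by requiring that
\[
W^{2m}K_{n,m}\qquad\text{and}\qquad W^{2m}C_{n,m}
\]
be the components of weight $2n$ and degree $2m$ of $G_{n+m}$ and $\widetilde G_{n+m}$, respectively.

The monomials of $K_{n,m}$ have length at most $2m$. Those of $C_{n,m}$ have length at least $m$, since every monomial substituted in forming $\widetilde G_N$ has degree at most $2$ and length at least $1$. Thus for $n\geq1$ we have $C_{n,m}=0$ unless $1\leq m\leq2n$.

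Adding a constant $c$ to the potential multiplies \eqref{heat1} by $e^{-sc}$. This gives
\begin{equation}\label{KC}
\begin{aligned}
K_{n,j}&=\sum_{m\leq j}(-1)^{j-m}\binom{n+j-\half}{j-m}C_{n,m},\\
C_{n,j}&=\sum_{m\leq j}\binom{n+j-\half}{j-m}K_{n,m}.
\end{aligned}
\end{equation}
We now introduce a parameter $d$, which plays the role of the dimension of a flat spatial slice, and set
\begin{equation}\label{F}
F_n(d)=\sum_{m=0}^{2n}\frac{(d/2)_m}{(\half)_{n+m}}\,C_{n,m},\qquad F_{-1}(d)=0 .
\end{equation}
This is a polynomial in $d$ whose coefficients have degree $0$ and weight $2n$. By \eqref{KC},
\begin{equation}\label{Fneg}
F_n(-2j)=\frac{(-1)^jj!}{(\half)_{n+j}}K_{n,j}\qquad(j=0,1,2,\dots).
\end{equation}

\subsection{Separation of variables.}

The next proposition recasts the Feynman-Kac and Poisson summation method of \cite{CCRW,FKM} in this notation.

\begin{proposition}\label{prop:sep}
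For all $n\geq0$ we have $a_{2n}=\frac12a^3F_n(3)-\frac14aF_{n-1}(1)$.
\end{proposition}

\begin{proof}
Heat coefficients are local, so we may take $a$ constant outside a compact interval. By \cite[\S3]{CCRW}, conjugating by $a^{3/2}$ and expanding in eigenspinors of $\mathbb S^3$ turns $D^2$ into the direct sum of the operators
\[
H_x=-\partial_t^2+x^2W^2+xW',\qquad x\in\mathbb Z+\half,
\]
with multiplicities $2(x^2-\frac14)$. So we have to expand $2\sum_x(x^2-\frac14)e^{-sH_x}(t,t)$.

The Feynman-Kac formula \cite{Simon} gives $e^{-sH_x}(t,t)=(4\pi s)^{-1/2}\Phi(x\sqrt s,\sqrt s)$, where
\[
\Phi(\eta,z)=\mathbb E\exp\Big(-\int_0^1\big(\eta^2W^2+z\eta W'\big)\big(t+\sqrt2\,z\,\alpha(u)\big)\,du\Big)
\]
and $\alpha$ is the Brownian bridge. The function $W$ is bounded away from $0$, and it is bounded together with each of its derivatives. Poisson summation, applied to the Gaussian in $x$ given by each path, therefore replaces the sum over $x$ by an integral with an error $O(s^\infty)$, uniformly in the path. Also, each $z$-derivative of $\Phi$ is $O(e^{-c\eta^2})$ for some $c>0$, uniformly for $|z|\leq1$. So the Taylor expansion in $z$ may be integrated term by term.

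The Taylor coefficients are polynomials in $\eta$ times $e^{-\eta^2W^2}$. They are identified by putting $\eta=xz$ and comparing with \eqref{heat1}. For the part of $\Phi$ that is even in $\eta$ one finds
\begin{equation}\label{even}
\Phi^{\rm even}(\eta,z)\sim e^{-\eta^2W^2}\sum_{n,m}\frac{C_{n,m}}{(\half)_{n+m}}(\eta W)^{2m}z^{2n}.
\end{equation}
The integrals of $(\eta W)^{2m}e^{-\eta^2W^2}$ against $d\eta$ and $\eta^2d\eta$ are $\sqrt\pi\,a\,(\half)_m$ and $\frac12\sqrt\pi\,a^3(\frac32)_m$. The formula follows.
\end{proof}

The two summands have different degrees. Hence, for every prime $p$,
\begin{equation}\label{split}
v_p(a_{2n})=\min\big\{v_p\big(\half F_n(3)\big),\ v_p\big(\tfrac14F_{n-1}(1)\big)\big\}.
\end{equation}

\section{A Recursion in the Dimension}\label{sec:rec}

\subsection{The recursion.}

The following relation comes from splitting \eqref{lenard} into its even and odd parts in $W$, as one does with the Miura transformation \cite{Miura}.

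\begin{proposition}\label{prop:rec}
Put $f_{n,d}=a^dF_n(d)$. For all $n\geq0$ and all $d$,
\begin{equation}\label{rec}
d\,\big(f_{n,d+2}/a\big)'+(2n-d-1)\,af_{n,d}'=\half\big(af_{n-1,d}'\big)''.
\end{equation}
\end{proposition}

\begin{proof}
Let $E_N$ and $O_N$ be the parts of $G_N$ of even and odd degree. We claim that
\begin{equation}\label{EO}
E_N'=2WO_N,\qquad O_{N+1}=\tfrac14O_N''-\half(WE_N)'.
\end{equation}
The first identity holds for $N=0$. Assume it for some $N$, and write $E=E_N$, $O=O_N$. The odd part of \eqref{lenard} reads
\[
O_{N+1}'=\tfrac14O'''-W(WO)'-W'E'-\half W''E=\big(\tfrac14O''-\half(WE)'\big)'.
\]
There are no constant terms, so the second identity follows. The even part reads
\[
E_{N+1}'=\tfrac14E'''-W(WE)'-W'O'-\half W''O=\half WO''-W(WE)'=2WO_{N+1}.
\]
This proves \eqref{EO} by induction.

Eliminating the odd parts gives $2aE_{N+1}'+2(E_N/a)'=\frac12(aE_N')''$. Take the component of degree $2j-1$, where $N+1=n+j$ and $j\geq1$, and use \eqref{Fneg}. The result is \eqref{rec} for $d=-2j$. After division by $a^{d+1}$ both sides of \eqref{rec} are polynomials in $d$, so it holds for all $d$.
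\end{proof}

For an integer $d$, we can restate \eqref{rec} as
\begin{equation}\label{Y}
Y'=(d+1-2n)\,af_{n,d}',\qquad\text{where}\quad Y=d\,f_{n,d+2}/a-\half\big(af_{n-1,d}'\big)'.
\end{equation}
Here $Y$ has degree $-d-1$ and weight $2n$.

\subsection{The prime $2$.}

By \eqref{lenard}, the linear part of $G_{n+1}$ is $-\frac12 4^{-n}V^{(2n)}$. Only $m=1$ contributes monomials of length one to \eqref{F}. So for $n\geq1$,
\begin{equation}\label{top}
F_n(d)=\frac{d}{2^n(2n+1)!!}\,\frac{a^{(2n)}}{a}+\text{terms without }a^{(2n)}.
\end{equation}

\begin{proposition}\label{prop:two}
For all $n\geq0$ and all odd $d$ we have $v_2(F_n(d))=-n$. Consequently $v_2(a_{2n})=-n-1$.
\end{proposition}

\begin{proof}
Since $F_0=1$, we may take $n\geq1$ and assume the assertion for $n-1$. By \eqref{top} it is enough to prove $v_2(F_n(d))\geq-n$.

For $d=2n-1$, equation \eqref{Y} gives $Y=0$, and so $v_2(F_n(2n+1))\geq-n$. Now let $d\geq2n+1$ be odd, and suppose that $v_2(F_n(d))\geq-n$. Lemma \ref{lem:int} and \eqref{Y} give
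\[
v_2\big((2n-d-1)Y\big)\geq v_2(Y')\geq v_2(2n-d-1)-n .
\]
Thus $v_2(Y)\geq-n$, and hence $v_2(F_n(d+2))\geq-n$. The bound therefore holds for all odd $d\geq2n+1$. These integers are $2$-adically dense among the odd integers and $F_n$ is a polynomial, so it holds for all odd $d$. The last assertion follows from \eqref{split}.
\end{proof}

\subsection{Reduction at odd primes.}

For $n\geq1$ put
\[
Z_n=(n-1)!\,F_n(1).
\]

\begin{proposition}\label{prop:red}
For $p$ odd and $n\geq2$,
\[
v_p\big((n-2)!\,a_{2n}\big)=\min\{v_p(Z_{n-1}),\,v_p(Z_n)\}.
\]
\end{proposition}

\begin{proof}
Take $d=1$ in \eqref{Y}. The degrees of $Y$ and $f_{n,1}$ are $-2$ and $-1$, which are prime to $p$. Lemma \ref{lem:int} gives $v_p(Y)=v_p(Y')=v_p((n-1)F_n(1))$. On the other hand, $Y-a^2F_n(3)$ has valuation at least $v_p(F_{n-1}(1))$. So \eqref{split} becomes $v_p(a_{2n})=\min\{v_p(Y),v_p(F_{n-1}(1))\}$.
\end{proof}

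\section{Pseudodifferential Calculus Modulo $p$ and the Upper Bound}\label{sec:upper}

In this section and the next, $p$ is an odd prime.

\subsection{Frobenius powers of symbols.}

Let $\Psi$ be the algebra of symbols with coefficients in $\mathbb F_p[W,W',\dots]$. Let $\Psi_w$ be the ideal of symbols all of whose terms have weight at least $w$. Then
\[
\Psi_w\circ\Psi_{w'}\subset\Psi_{w+w'},\qquad[\Psi_w,\Psi_{w'}]\subset\Psi_{w+w'+1}.
\]
The weight thus behaves like the order in the parameter of a deformation quantization. The case $k=1$ of the next lemma is a version of an observation of Bezrukavnikov and Kaledin \cite[\S1]{BK} on quantizations in characteristic $p$.

\begin{lemma}\label{lem:frob}
Let $f\in\Psi$ and $q=p^k$. There are $f_1,\dots,f_k\in\Psi$, with $f_i$ homogeneous of weight $p^{k-i}-1$, such that
\[
f^{\circ q}\equiv\sum_{i=1}^kf_i^{\,p^i}\pmod{\Psi_{q-1}}.
\]
\end{lemma}

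\begin{proof}
For $k=0$ there is nothing to prove. Suppose that $f^{\circ q}=X+S$, with $X=\sum_{i=1}^kf_i^{p^i}$ and $S\in\Psi_{q-1}$. Since $X'=0$, we have $g\circ X=gX$ for all $g$. In particular $X^{\circ p}=\sum f_i^{p^{i+1}}$.

The symbol $f_i^{p^i}$ has weight $q-p^i$ and is killed by $\frac1{r!}\partial_\xi^r$ for $0<r<p^i$. So $\ad X$ raises weights by at least $q$, and the same is true of $\ad S$. By Jacobson's formula \cite[Ch.~V, \S7]{Jac}, $(X+S)^{\circ p}-X^{\circ p}-S^{\circ p}$ is a linear combination of terms obtained by applying to $S$ a product of $p-1$ operators, each equal to $\ad X$ or $\ad S$. It therefore lies in $\Psi_{pq-1}$.

It remains to examine $S^{\circ p}\in\Psi_{pq-p}$. Its component of weight $pq-p$ is $S_0^p$, where $S_0$ is the component of $S$ of weight $q-1$. Moreover,
\[
(S^{\circ p})'=[\xi,S^{\circ p}]=-(\ad S)^p\xi\in\Psi_{pq}.
\]
So each component of weight $w$ with $pq-p<w<pq-1$ has derivative zero. As $p\nmid w$, it vanishes by Lemma \ref{lem:int}. Hence $f^{\circ pq}\equiv S_0^p+\sum f_i^{p^{i+1}}$ modulo $\Psi_{pq-1}$, which has the required form.
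\end{proof}

Applying the lemma to $f=P^{\circ M}$, we get, for integers $e\geq0$ and $M$,
\begin{equation}\label{factor}
P^{\circ(2e+Mq)}\equiv L^{\circ e}\cdot\sum_{i=1}^kf_i^{\,p^i}\pmod{\Psi_{q-1}}.
\end{equation}
The dot denotes the commutative product. Note that $L^{\circ e}$ is a polynomial in $\xi$, so its terms have weight at most $2e$.

\begin{lemma}\label{lem:gap}
Let $q=p^k$, let $N\in\mathbb Z$, and let $w$ be even with $0\leq w<q$. Suppose that $P^{\circ N}\in\Psi$ has a nonzero term of weight $w$ whose degree and whose exponent of $\xi$ are both congruent to $-1$ modulo $q$. Then $w=q-p^i$ for some $0\leq i\leq k$.
\end{lemma}

\begin{proof}
We use induction on $k$, and may assume $2\leq w<q-1$. By homogeneity $N\equiv w-2$ modulo $q$, so \eqref{factor} applies with $2e=w-2$. The given monomial is then the product of a term of $L^{\circ e}=P^{\circ(w-2)}$ and a term of some $f_i^{p^i}$. The first factor has even weight $w_1=w-q+p^i<p^i$, and its degree and exponent of $\xi$ are congruent to $-1$ modulo $p^i$. Since $w_1\leq w-2$, we have $i<k$. By induction $w_1=p^i-p^{i'}$ for some $i'\leq i$, and so $w=q-p^{i'}$.
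\end{proof}

\subsection{The upper bound for the denominator of $Z_n$.}\label{ssec:upper}

Fix $n\geq1$. Until the end of \S\ref{sec:lower}, define $k$, $q$, $\rho$ and $h$ by
\[
q=p^k\leq2n+1<pq,\qquad\rho=pq-2n,\qquad h=\frac{p-1}2 .
\]
Then $\rho\geq3$ is odd and $v_p(\rho)=v_p(n)$. Therefore
\begin{equation}\label{lambda}
\lambda_p(n)=\begin{cases}k+1&\text{if $\rho$ is a power of $p$,}\\ k&\text{otherwise.}\end{cases}
\end{equation}

\begin{proposition}\label{prop:upper}
We have $v_p(Z_n)\geq-\lambda_p(n)$.
\end{proposition}

\begin{proof}
By \eqref{F}, $Z_n=\sum_{m=1}^{2n}B_mC_{n,m}$, where
\[
B_m=\frac{(n-1)!}{(m+\half)_n}=\sum_{r=0}^{n-1}(-1)^r\binom{n-1}{r}\frac{2}{2m+2r+1}.
\]
The denominators in the last sum are odd and at most $6n-1<3pq$. So the only one that can be divisible by $pq$ is $pq$ itself. With $J=(pq-1)/2$, it follows that $pqB_m$ is $p$-integral and
\begin{equation}\label{Bm}
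pq\,B_m\equiv2(-1)^{J-m}\binom{n-1}{J-m}\pmod p .
\end{equation}
In particular $v_p(Z_n)\geq-k-1$. Since $n+J-\frac12\equiv n-1$ modulo $pq$, Lucas' theorem and \eqref{KC} give
\[
pq\,Z_n\equiv2K_{n,J}\pmod p .
\]
Now $W^{2J}K_{n,J}\,\xi^{-1}$ consists of terms of a power of $P$ that have degree $pq-1$ and weight $2n<pq$. By Lemma \ref{lem:gap}, applied to $pq$, it vanishes modulo $p$ unless $\rho$ is a power of $p$. The result follows from \eqref{lambda}.
\end{proof}

\section{Sharpness of the Bound}\label{sec:lower}

Substituting integers for $a',a'',\dots$, with $a=1$, cannot increase a denominator. We use this with $a=1/t$, and in a similar way with the first order perturbations of $a=e^t$.

\subsection{The scale factor $1/t$.}

\begin{proposition}\label{prop:A}
If $\rho$ is a power of $p$, then $v_p(Z_n)\leq-k-1$.
\end{proposition}

\begin{proof}
Take $W=t$ and evaluate at $t=1$. Then $H_x=-\partial_t^2+x^2t^2+x$, and Mehler's formula gives
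\[
e^{-sH_x}(1,1)=\Big(\frac{x}{2\pi\sinh2xs}\Big)^{1/2}e^{-x\tanh xs-xs}.
\]
Put $u=xs$ and $\theta=u^{-1}\tanh u$. The even part in $x$ is $(4\pi s\theta)^{-1/2}e^{-sx^2\theta}$. Comparing with \eqref{heat1}, we find that $C_{n,m}$ takes the value $0$ for $m<n$, and that
\[
\frac{C_{n,n+r}}{(\half)_{2n+r}}=\frac1{r!}[u^{2n}]\,\theta^{-1/2}(1-\theta)^r\qquad(r\geq0).
\]
Summing the binomial series in \eqref{F} gives $F_n(1)=(\half)_n[u^{2n}]\theta^{-n-1}$. After the change of variable $y=\tanh u$ in the residue, the value of $Z_n$ becomes
\[
\frac{(2n)!}{4^nn}\,\Gamma,\qquad\Gamma=[y^{2n}]\,\frac1{1-y^2}\Big(\frac{y}{\artanh y}\Big)^n .
\]

Let $\rho=p^i$ and $e=2n/(p-1)=p^i+\dots+p^k$, so that $n=he$. We rescale $y$, in the manner of Dwork, by an element $\varpi$ with $\varpi^{p-1}=p$. The number $\varpi^{r-1}/r$ has positive valuation unless $r=1$ or $r=p$. Thus $\artanh(\varpi y)/(\varpi y)\equiv1+y^{p-1}$ modulo $\varpi$, and
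\[
p^e\,\Gamma\equiv\binom{-n}{e}=\pm\frac{h}{h+1}\binom{he+e}{e}\pmod\varpi .
\]
Since $h+1<p$, there is no carry in adding $he$ and $e$. Hence $v_p(\Gamma)=-e$. Finally $v_p(n)=i$, and $v_p((2n)!)=e-(k+1-i)$ by Legendre's formula. So the value of $Z_n$ has valuation $-k-1$.
\end{proof}

\subsection{Perturbations of the scale factor $e^t$.}

Let $a=e^t(1+\epsilon e^{\kappa t})$, where $\epsilon^2=0$ and $\kappa$ is an indeterminate. For $g\in\mathcal A\otimes\mathbb Q$, let $\ell(g)\in\mathbb Q[\kappa]$ be the coefficient of $\epsilon$ in the value of $g$ at $t=0$. As $a^{(r)}(0)=1+\epsilon(1+\kappa)^r$, we have $v_p(\ell(g))\geq v_p(g)$. Put
\begin{gather*}
u_n(d)=\Big(\frac{1-d}2\Big)_nF_n(d),\qquad\Pi_j=\prod_{r=1}^j(1-4r^2T),\\
R_j(d)=\kappa\prod_{r=1}^{j-1}(\kappa-2r-1)\prod_{r=0}^{j-1}(\kappa+d+2r+1).
\end{gather*}

\begin{proposition}\label{prop:lin}
Let $\beta_d\in\mathbb Q[d][[T]]$ be the value of $U_d=\sum_nu_n(d)(4T)^n$ at $a=e^t$. Then $\beta_0=\beta_1=1$, $\beta_{d+2}=(1-(d+1)^2T)\beta_d$, and
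\begin{equation}\label{lin}
\ell(U_d)=d\,\beta_d\sum_{j\geq1}\frac{(\frac{1-d}2)_j}{(\frac32)_j}\,R_j(d)\,\frac{T^j}{\Pi_j}.
\end{equation}
\end{proposition}

\begin{proof}
From the definitions, $U_0=U_1=1$. The recursion \eqref{rec} gives
\[
d\,\big(a^{d+1}U_{d+2}\big)'=(d+1)(1-T\partial_t^2)\big(a\,(a^dU_d)'\big).
\]
Since $U_d$ has degree $0$ and $U_0=1$, its value on our scale factor has the form $\beta_d(1+\epsilon e^{\kappa t}d\,\sigma_d)$ with $\sigma_d\in\mathbb Q[d,\kappa][[T]]$. The terms free of $\epsilon$ give the recursion for $\beta_d$. With $b=d+1$ and $c=d+1+\kappa$, the terms linear in $\epsilon$ give
\begin{equation}\label{sigma}
(T^{-1}-b^2)\Big(1+\frac{b+1}b\,\sigma_{d+2}\Big)=(T^{-1}-c^2)\Big(1+\frac{c-1}c\,\sigma_d\Big).
\end{equation}
Together with $\sigma_1=0$, this determines $\sigma_d$ for $d=1,3,5,\dots$, and hence for all $d$. The sum in \eqref{lin} vanishes at $d=1$, so it suffices to check that it satisfies \eqref{sigma}.

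Let $\tau_j=T^j/\Pi_j$, so that $\tau_0=1$ and $T^{-1}\tau_j=\tau_{j-1}+4j^2\tau_j$ for $j\geq1$. When the sum is substituted for $\sigma$, the two large brackets in \eqref{sigma} become $\sum_{j\geq0}\alpha_j\tau_j$ and $\sum_{j\geq0}\gamma_j\tau_j$. Here $\alpha_0=\gamma_0=1$ and, for $j\geq1$,
\begin{gather*}
\alpha_j=-(b+1)(c+2j)\,\omega_j,\qquad\gamma_j=(c-1)(2j-b)\,\omega_j,\\
\omega_j=\frac{\kappa}{(2j+1)!!}\prod_{r=1}^{j-1}(2r-b)(c+2r)(\kappa-2r-1).
\end{gather*}
We must verify that
\[
\alpha_{j+1}-\gamma_{j+1}=(b^2-4j^2)\alpha_j-(c^2-4j^2)\gamma_j\qquad(j\geq0).
\]
The left side equals $-(2j+3)(b+c)\,\omega_{j+1}$. For $j=0$ this is $b^2-c^2$, as required. For $j\geq1$ the right side is
\[
(2j-b)(c+2j)\big[(b+2j)(b+1)-(c-2j)(c-1)\big]\omega_j .
\]
The square bracket equals $-(b+c)(\kappa-2j-1)$, so the two sides agree.
\end{proof}

For an integer $d$, the $R_j(d)$ are monic polynomials in $\mathbb Z[\kappa]$ of distinct degrees. So the valuation of a linear combination of them is the least valuation of its coefficients. It will therefore be enough to find one suitable $j$ in \eqref{lin}.

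Since $\Pi_j(z^2)=\prod_{|r|\leq j}(1-2rz)$, we have modulo $p$
\begin{equation}\label{Pi}
\Pi_j\equiv\begin{cases}(1-T^h)^M&\text{if }2j+1=pM,\\ (1-T)(1-T^h)^M&\text{if }2j-1=pM.\end{cases}
\end{equation}
We also note the identity
\begin{equation}\label{coef}
[T^N]\,\frac1{(1-T)(1-T^h)^M}=\binom{M+e}{e},\qquad e=\lfloor N/h\rfloor .
\end{equation}

\subsection{The case of large $\rho$.}

\begin{proposition}\label{prop:B}
If $\rho>2q/p$, then $v_p(Z_n)\leq-k$.
\end{proposition}

\begin{proof}
For $k=0$ this follows from \eqref{top}, so let $k\geq1$. Dividing \eqref{lin} by $(1-d)/2$ and setting $d=1$, we get
\[
4^n\ell(Z_n)=\sum_{j=1}^n\frac{4^j}{j(2j+1)\binom{2j}j}\,\big([T^{n-j}]\,\Pi_j^{-1}\big)\,R_j(1).
\]
The integer $j(2j+1)\binom{2j}j$ equals $2(2j+1)(2j-1)\binom{2j-2}{j-1}$. So it suffices to find $j\leq n$ such that $q$ divides $2j+1$ or $2j-1$, and $[T^{n-j}]\Pi_j^{-1}$ is prime to $p$.

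Let $l$ be the largest odd integer with $lq\leq2n+1$; then $l\leq p-2$. If $lq=2n+1$, take $j=n$. Otherwise take $j=(lq+1)/2$, and put $N=n-j$, so that $0\leq N<q$. By \eqref{Pi} and \eqref{coef} the coefficient in question is congruent to $\binom{lp^{k-1}+e}{e}$, with $e=\lfloor N/h\rfloor$. It is prime to $p$ provided that
\[
l+\Big\lfloor\frac{N}{hq/p}\Big\rfloor<p .
\]
Since $N<q\leq3hq/p$, the integer part is at most $2$. This suffices when $l\leq p-4$. When $l=p-2$, we have $2N=2q-\rho-1<2q-2q/p=4hq/p$, and the integer part is at most $1$.
\end{proof}

\subsection{The case of small $\rho$.}

In the remaining range we first discard the monomials of large length in $Z_n$. What is left turns out to be congruent to a multiple of $F_n(d)$ for a negative even $d$, and we apply \eqref{lin} at that value.

\begin{proposition}\label{prop:C}
If $\rho<2q/p$ and $\rho$ is not a power of $p$, then $v_p(Z_n)\leq-k$.
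\end{proposition}

\begin{proof}
The hypothesis forces $k\geq2$ and $n>q$. Let $q_0$ be the least power of $p$ greater than $\rho$, and put
\[
j=\frac{q_0-1}2,\qquad m_0=\frac{\rho+1}2 .
\]
Then $q_0\leq q$ and $2\leq m_0\leq j$. Let $\pr$ be the projection onto the span of the monomials of length less than $q_0$.

\smallskip
\emph{Step 1: $\pr C_{n,m}\equiv0\pmod p$ for all $m\geq m_0$.}
This is clear for $m\geq q_0$, so let $m_0\leq m<q_0$. We have $2(n+m)-1=2(m-m_0)+pq$ and $2n<pq-1$. Apply \eqref{factor} with $pq$ in place of $q$. Modulo $p$, each term of $W^{2m}K_{n,m}\xi^{-1}$ comes from a product $L^{\circ(m-m_0)}\cdot f_i^{p^i}$, where $1\leq i\leq k+1$ and $f_i^{p^i}$ has weight $pq-p^i$.

This weight is at most $2n$, so $p^i\geq q_0$. It is positive, because the weights in $L^{\circ(m-m_0)}$ are less than $2q<2n$. Every monomial of $f_i^{p^i}$ therefore has length at least $p^i\geq q_0$. This shows that $\pr K_{n,m}\equiv0$ for $m_0\leq m<q_0$.

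Now express $C_{n,m}$ by the second formula in \eqref{KC}. The coefficient of $K_{n,m'}$ is congruent to $\binom{m-m_0}{m-m'}$, which is zero for $m'<m_0$. Step 1 follows.

\smallskip
\emph{Step 2: reduction to $d=-2j$.}
We have $\binom{n-1}{J-m}=\binom{n-1}{m-m_0}$ in \eqref{Bm}, and $n-1\equiv j-m_0$ modulo $q_0$. So for $1\leq m<q_0$,
\[
pq\,B_m\equiv\pm2\binom{j-m_0}{m-m_0}\pmod p .
\]
Hence $v_p(B_j)=-k-1$, while $v_p(B_m)\geq-k$ for $m<m_0$ and for $j<m<q_0$. Combined with Step 1, this shows that $qB_m\pr C_{n,m}$ is $p$-integral for every $m$, and vanishes modulo $p$ for $m>j$.

For $m\leq j$ we have
\[
\frac{(-j)_m}{(\half)_m}=\prod_{r=0}^{m-1}\Big(1-\frac{q_0}{2r+1}\Big)\equiv1\pmod p .
\]
Also $\pr$ fixes $F_n(-2j)$, by \eqref{Fneg}. Therefore \eqref{F} gives
\[
q\pr Z_n\equiv q\,(n-1)!\,F_n(-2j)=q\,B_j\,u_n(-2j)\pmod p .
\]
As $v_p(qB_j)=-1$, it remains to prove that $v_p(u_n(-2j))\leq1$.

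\smallskip
\emph{Step 3: a coefficient of valuation one.}
Put $i=hq-j$ and $N=n-i=(q+q_0-\rho-1)/2$, so that $q/2<N<q$. By \eqref{lin}, the coefficient of $R_i(-2j)$ in $4^n\ell(u_n(-2j))$ is
\[
-2j\,\frac{(j+\half)_i}{(\frac32)_i}\,[T^N]\,\Omega^{-1},\qquad\Omega=\Pi_i\prod_{r=1}^j\big(1-(2r-1)^2T\big).
\]
The factor $2j=q_0-1$ is prime to $p$. Next,
\[
\frac{(j+\half)_i}{(\frac32)_i}=\frac{(i+\frac32)_{j-1}}{(\frac32)_{j-1}}=\prod_{r=1}^{j-1}\frac{(p-1)q-(2r-1)}{2r+1}.
\]
Each numerator has the valuation of $2r-1$, so the product has valuation $-v_p(q_0-2)=0$. We are left to show that $v_p([T^N]\Omega^{-1})=1$.

Modulo $p$, the product over $r$ in $\Omega$ equals $\Pi_j$, because $2j+1=q_0$. Also $2i-1=(p-1)q-q_0$. So \eqref{Pi} gives
\[
\Omega\equiv(1-T)(1-T^h)^M\pmod p,\qquad M=(p-1)p^{k-1}.
\]
Now $\Omega$ is a product of factors $1-\nu^2T$ with $\nu\in\mathbb Z$. Those with $p\mid\nu$ are $1$ modulo $p^2$. In the others, $\nu^2$ is congruent modulo $p$ to a unique $h$-th root of unity in $\mathbb Z_p$. Expanding each factor around this root, we obtain
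\[
\frac1\Omega\equiv\frac1{(1-T)(1-T^h)^M}\Big(1+p\,\frac{g(T)}{1-T^h}\Big)\pmod{p^2},
\]
where $g\in\mathbb Z_p[T]$ has degree at most $h$. The series multiplying $p$ is congruent modulo $p$ to
\[
\frac{g(T)(1-T^h)^{q/p-1}}{1-T}\cdot\frac1{1-T^{hq}} .
\]
Since $k\geq2$, the first factor is a polynomial, and its degree is less than $hq/p<q/2$. As $q/2<N<hq$, this series contributes nothing to the coefficient of $T^N$. By \eqref{coef},
\[
[T^N]\,\Omega^{-1}\equiv\binom{(p-1)p^{k-1}+e}{e}\pmod{p^2},\qquad e=\lfloor N/h\rfloor .
\]
Here $p^{k-1}\leq e<p^k$. So there is exactly one carry, and the valuation is $1$.
\end{proof}

\section{The Least Common Denominator}\label{sec:main}

\subsection{The main theorem.}

We can now collect the results for all primes.

\begin{theorem}\label{main}
Let $n\geq2$, and let $a_{2n}=Q_{2n}(a,a',\dots,a^{(2n)})/a^{2n-3}$ be the term of order $2n$ in the expansion of the spectral action for Robertson-Walker metrics. Put
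\[
\Delta_n=2^{n+1}\prod_{p\text{ odd}}p^{\,v_p((n-2)!)+\max\{\lambda_p(n-1),\,\lambda_p(n)\}},
\]
where $\lambda_p(m)=\lfloor\log_p(2m+p^{v_p(m)})\rfloor$. Then the coefficients of $\Delta_nQ_{2n}$ are integers with greatest common divisor $1$. In particular, $\Delta_n$ is the least common denominator of the coefficients of $Q_{2n}$.
\end{theorem}

\begin{proof}
Let $p$ be odd. Since $\rho$ is odd, it is never equal to $2q/p$. So Propositions \ref{prop:A}, \ref{prop:B} and \ref{prop:C} cover all cases. With Proposition \ref{prop:upper} and \eqref{lambda}, they give
\[
v_p(Z_m)=-\lambda_p(m)\qquad\text{for all }m\geq1 .
\]
Proposition \ref{prop:red} now shows that $v_p(a_{2n})=-v_p(\Delta_n)$. The same equality holds for $p=2$ by Proposition \ref{prop:two}.
\end{proof}

\begin{corollary}
For $n\geq2$, a prime $p$ divides the denominator of some coefficient of $Q_{2n}$ if and only if $p\leq2n+1$. Moreover, $(\Delta_n/n!)^{1/n}\to e^2$ as $n\to\infty$.
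\end{corollary}

\begin{proof}
The first statement holds because $\lambda_p(m)\geq1$ exactly when $p\leq2m+1$. For the second, consider the quotient of $\Delta_n$ by $(n-2)!\lcm(1,2,\dots,2n+1)$. By \eqref{lambda}, it is a divisor of $n(n-1)$ times a power of $2$ with exponent $O(\log n)$. The prime number theorem gives $\log\lcm(1,\dots,2n+1)\sim2n$, and the limit follows.
\end{proof}

\subsection{Agreement with the terms up to $a_{12}$.}

The theorem gives
\begin{align*}
\Delta_2&=2^3\cdot3\cdot5=120,\\
\Delta_3&=2^4\cdot3^2\cdot5\cdot7=5040,\\
\Delta_4&=2^5\cdot3^2\cdot5\cdot7=10080,\\
\Delta_5&=2^6\cdot3^3\cdot5\cdot7\cdot11=665280,\\
\Delta_6&=2^7\cdot3^3\cdot5\cdot7\cdot11\cdot13=17297280 .
\end{align*}
These are exactly the denominators of the expressions for $a_4,\dots,a_{12}$ in \cite{FGK}. The factor $3^2$ in $\Delta_3$ is the first instance of the exceptional case in \eqref{lambda}. For $a_{14}$, $a_{16}$ and $a_{18}$ we obtain
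\begin{align*}
\Delta_7&=2^8\cdot3^3\cdot5^2\cdot7\cdot11\cdot13,\\
\Delta_8&=2^9\cdot3^4\cdot5^2\cdot7\cdot11\cdot13\cdot17,\\
\Delta_9&=2^{10}\cdot3^5\cdot5^2\cdot7^2\cdot11\cdot13\cdot17\cdot19 .
\end{align*}
As a further check, \eqref{top} shows that the coefficient of $a^2a^{(2n)}$ in $a_{2n}$ is $3/\big(2^{n+1}(2n+1)!!\big)$. This gives $\frac14,\frac1{40},\frac1{560},\frac1{10080},\dots$, the values computed recursively in \cite{FGK}.

\section{Conclusions}\label{sec:concl}

We have replaced the rationality of the terms $a_{2n}$ by an integrality statement that is optimal at every order and at every prime. Up to a factor of polynomial size, the denominator of $a_{2n}$ is $(n-2)!\lcm(1,\dots,2n+1)$. The individual summands of \eqref{F} involve odd denominators almost as large as $6n$, and the necessary cancellations are explained by the form of Frobenius powers of pseudodifferential symbols.

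Like the rationality theorem of \cite{FGK}, our result concerns the local terms $a_{2n}(t)$ for spherical slices of dimension three. We have not determined how far the denominators can be lowered by discarding total derivatives in $t$, nor their exact values in other dimensions. Propositions \ref{prop:rec} and \ref{prop:lin} hold for every $d$ and may be useful for the second question.

\end{document}
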